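\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Flavor Breaking in Topological Susceptibility and the Axion Potential
across Chiral Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that one function, the topological susceptibility $\chi(m)$ of
isospin-symmetric QCD with light quark mass $m$, determines the whole
$\theta$ dependence of the free energy and its up-down flavor breaking,
below, at and above the chiral crossover:
$F(\theta)-F(0)\simeq4\int\chi(m)\,dm/m$, integrated from
$|m_u+m_de^{i\theta}|/2$ to $(m_u+m_d)/2$.
The relation follows from an exact identity with an explicit remainder.
If the chiral transition is of $O(4)$ type and the axial anomaly stays
effective above it, the relative error is of first order in the light quark
masses, uniformly in temperature. Adding two-point susceptibilities reduces
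it to second order. The kurtosis $b_2$ of the topological charge is thereby
tied to the recently measured mass response of $\chi$.
We also show that positivity excludes the proposed enhancement of the
susceptibility by the strange quark condensate. The strange quark instead
produces a mass response which peaks at the crossover and grows as
$m^{-0.54}$ toward the chiral limit.
\end{abstract}

\maketitle

\section{Introduction}

The dependence of the QCD free energy density $F$ on the angle $\theta$
shows how strongly the axial anomaly acts in a thermal medium. It is also
the potential of the QCD axion. Its curvature, the topological
susceptibility $\chi_{\rm top}$, sets the axion mass, and its shape sets
the self-couplings:
\begin{align}
F(\theta)-F(0)=\frac12\chi_{\rm top}\theta^2
\left(1+b_2\theta^2+b_4\theta^4+\cdots\right).
\label{def}
\end{align}
A single massless quark removes the $\theta$ dependence, so all these
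quantities are sensitive to the quark masses, flavor by flavor.

Two limits are well understood. We write
\begin{gather}
\hat m=\frac{m_u+m_d}{2},\qquad \xi=\frac{m_um_d}{\hat m^2},\notag\\
m_\theta=\frac{|m_u+m_de^{i\theta}|}{2}
=\hat m\sqrt{1-\xi\sin^2\frac\theta2}\,.
\label{mtheta}
\end{gather}
At low temperature $T$, chiral perturbation theory (ChPT) gives a leading
potential proportional to $\hat m-m_\theta$, and
$\chi_{\rm top}\propto m_um_d/\hat m$~\cite{DV,LS,GdC}.
At high $T$ the potential is proportional to $m_um_d(1-\cos\theta)$. This
follows from the dilute instanton gas~\cite{GPY}, and more generally from
the mass expansion in the chirally symmetric phase~\cite{KY,Giordano}.

Neither expansion applies at the chiral crossover (see Ref.~\cite{Bonanno}
for the present status). For that region Kawaguchi, Matsuzaki and
Tomiya~\cite{KMT} proposed a sizable flavor breaking. They evaluated
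\begin{align}
\chi_{\rm top}\approx\bar m^2\sum_{f=u,d,s}\frac{\Sigma_f}{m_f},
\qquad \frac1{\bar m}=\sum_f\frac1{m_f}
\label{KMTformula}
\end{align}
in a linear sigma model, in the Hartree approximation.\footnote{We take
$\chi_{\rm top}$ and the condensates $\Sigma_f=-\partial F/\partial m_f$
positive. Both have the opposite sign in Ref.~\cite{KMT}. The label $l$
denotes one of two degenerate light flavors.}
They found that the strange condensate lifts
$\chi_{\rm top}/(\bar m\Sigma_l)$ from about $1$ toward $3/2$.
More recently, Ding {\it et al.}~\cite{Ding26} measured on the lattice the
response
\begin{align}
C=\frac{\partial\ln\chi(m)}{\partial\ln m}.
\label{Cdef}
\end{align}
Here and below $\chi(m)$ denotes $\chi_{\rm top}$ at $m_u=m_d=m$, with $T$
and $m_s$ fixed. They found that $C$ rises from about $1$ toward $2$
through the crossover. The shape of the potential in this region has been
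addressed by model calculations, such as Ref.~\cite{LiZhang}, and by
exploratory lattice work~\cite{Kotov}.

In this Letter we show that the shape, the flavor breaking and the response
$C$ are not independent. Our main result is
\begin{align}
F(\theta)-F(0)=4\int_{m_\theta}^{\hat m}\frac{dm}{m}\,\chi(m)\,
\bigl[1+{\cal O}(\epsilon)\bigr],
\label{main}
\end{align}
where $\epsilon=\hat m/\Lambda$ and $\Lambda$ is a hadronic scale which
stays finite as $T$ passes through the chiral transition. We also obtain
the ${\cal O}(\epsilon)$ term explicitly. From these results we derive
$b_2$ and $b_4$ in terms of $C$, and the response of $\chi_{\rm top}$ to
each of the three flavors. The enhancement found from
Eq.~(\ref{KMTformula}) turns out to be canceled by a term omitted there. A
different strange quark effect survives, and it is singular in the chiral
limit.

We use no model and do not expand in $m_s$. Section~II derives an identity
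which is exact in lattice QCD with chiral fermions. Section~III estimates
its remainder by effective field theory and the renormalization group. That
step assumes the standard $O(4)$ scenario~\cite{PW}, in a form stated
there.

Several ingredients come from earlier work. The splitting of the two-flavor
mass matrix into two $O(4)$ vectors appears in Ref.~\cite{GL}, and
Giordano~\cite{Giordano} used their invariants to analyze the symmetric
phase. That $\theta$ enters through $m_\theta$ at leading order of ChPT is
well known~\cite{Brower,GdC}. The Ward identities relating $\chi_{\rm top}$
to pseudoscalar susceptibilities are given in Refs.~\cite{GNR,Cui}, and the
role of $m_s$ as a temperature-like variable was demonstrated in
Ref.~\cite{Ding24}. To our knowledge, Eq.~(\ref{main}), its uniform error
estimate and the resulting relations to $C$ are new.

\section{Chiral-Invariant Description}

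We start on a finite lattice of four-volume $V_4$, in lattice units. The
Dirac operator obeys $D+D^\dagger=D^\dagger D$ and
$D^\dagger=\gamma_5D\gamma_5$~\cite{GW}. The light quarks have the action
\begin{align}
\bar\psi\left[D+(MP_++M^\dagger P_-)(1-D/2)\right]\psi,
\end{align}
where $M$ is a complex $2\times2$ matrix and $P_\pm=(1\pm\gamma_5)/2$.
The determinants of the strange and heavier quarks are kept in the gauge
measure. The topological charge is $Q=n_+-n_-$, where $n_\pm$ count the
zero modes of either chirality.

Consider a conjugate pair of eigenvalues of $D$ with modulus
$0<\lambda<2$, and let $h_\lambda=1-\lambda^2/4$. On the two eigenmodes,
$D(1-D/2)^{-1}$ anticommutes with $\gamma_5$ and has eigenvalues
$\pm i\lambda/\sqrt{h_\lambda}$. The pair therefore contributes
$\det(\lambda^2+h_\lambda M^\dagger M)$ to the quark determinant. A zero
mode contributes $\det M$ or $\det M^\dagger$, and a mode with eigenvalue
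$2$ contributes a constant. The $M$-dependent part of the weight is thus
\begin{align}
&(\det M)^{n_+}(\det M^\dagger)^{n_-}\notag\\
&\quad\times\prod_\lambda\left(\lambda^4
+h_\lambda\lambda^2\,{\rm tr}\,M^\dagger M
+h_\lambda^2|\det M|^2\right).
\label{weight}
\end{align}
The factor $e^{i\theta Q}$ is absorbed by $\det M\to e^{i\theta}\det M$,
and parity exchanges $n_+$ with $n_-$. Hence the partition function $Z$ is
a real polynomial in ${\rm tr}\,M^\dagger M$, ${\rm Re}\det M$ and
$({\rm Im}\det M)^2$.

We may therefore replace the physical mass matrix by any matrix with
${\rm tr}\,M^\dagger M=m_u^2+m_d^2$ and $\det M=m_um_de^{i\theta}$. We choose
\begin{align}
M=m+ip+r\tau_3,\qquad X=p^2,\quad Y=r^2,
\label{frame}
\end{align}
with real $m,p,r$. This is isospin-symmetric QCD at $\theta=0$, with a
source $p$ for the isoscalar pseudoscalar density $\eta$ and a source $r$
for the isovector scalar density $\delta$. For this matrix
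${\rm tr}\,M^\dagger M=2(m^2+X+Y)$ and $\det M=m^2-X-Y+2imp$. The matching
conditions are solved by $m=m_\theta$ and
\begin{align}
X+Y=\frac{m_u^2+m_d^2}{2}-m^2,\qquad
Y=\frac{(m_d^2-m_u^2)^2}{16m^2}.
\label{XY}
\end{align}
These imply $X=(m_um_d\sin\theta)^2/4m^2$ and $X+Y\le\hat m^2$.

Let $\Phi(m,X,Y)=-V_4^{-1}\ln Z$ for the matrix (\ref{frame}). It is smooth
wherever $Z>0$, and $F(\theta)$ is its value on the curve (\ref{XY}).
Subscripts $m,X,Y$ will denote partial derivatives. At $X=Y=0$ these give
the usual meson susceptibilities,
\begin{align}
\Phi_m=-2\Sigma_l=-m\chi_\pi,\quad
\Phi_X=-\frac{\chi_\eta}2,\quad \Phi_Y=-\frac{\chi_\delta}2 .
\label{sus}
\end{align}

Along the curve we have
\begin{gather}
\frac{d\ln m}{d\theta}=-\frac{m_um_d\sin\theta}{4m^2},\notag\\
\frac{dX}{d\ln m}=2Y-2m^2,\qquad \frac{dY}{d\ln m}=-2Y .
\label{path}
\end{gather}
The chain rule then gives
\begin{align}
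\frac{\partial F}{\partial\theta}
&=\frac{m_um_d\sin\theta}{m^2}
\left[K+\frac Y2(\Phi_Y-\Phi_X)\right],\notag\\
K(m,X,Y)&=\frac14\left(2m^2\Phi_X-m\Phi_m\right).
\label{flow}
\end{align}
Taking $m_u=m_d=m$ and $\theta\to0$, we identify
\begin{align}
K(m,0,0)=\chi(m)=\frac{m^2}{4}(\chi_\pi-\chi_\eta),
\label{WI}
\end{align}
which is the known Ward identity~\cite{GNR,Cui}. Integrating
Eq.~(\ref{flow}) for general masses, we arrive at the exact formula
\begin{align}
F(\theta)-F(0)&=4\int_{m_\theta}^{\hat m}\frac{dm}m\,[\chi(m)+E],
\label{exact}\\
E&=K(m,X,Y)-K(m,0,0)\notag\\
&\quad+\frac Y2(\Phi_Y-\Phi_X),
\label{E}
\end{align}
with $X$ and $Y$ given by Eq.~(\ref{XY}). By the mean value theorem,
\begin{gather}
|E|\le(X+Y)\,\Delta\le\hat m^2\Delta,\notag\\
\Delta=\sup\max(|K_X|,|K_Y|)+\frac12\sup|\Phi_Y-\Phi_X|.
\label{bound}
\end{gather}
The suprema run over the segment from $(m,0,0)$ to $(m,X,Y)$, on which we
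require $Z>0$. If terms with two or more derivatives of $\Phi$ in $X,Y$ are
dropped, $E$ reduces to
\begin{align}
E^{(1)}=\frac m8\left(X\frac{\partial\chi_\eta}{\partial m}
+Y\frac{\partial\chi_\delta}{\partial m}\right)
+\frac Y4(\chi_\eta-\chi_\delta).
\label{E1}
\end{align}
This involves only susceptibilities of the isospin-symmetric theory at
$\theta=0$.

Note that $\chi_\eta$ and $\chi_\delta$ need not be small. Only their
difference and their mass dependence appear in $E^{(1)}$. Indeed, a term in
$\Phi$ proportional to $m^2+X+Y$, such as the quadratic ultraviolet
divergence, cancels in both $K$ and $\Phi_Y-\Phi_X$. This distinguishes
Eq.~(\ref{exact}) from the substitution $F(\theta)\to\Phi(m_\theta,0,0)$
familiar from ChPT. The latter replaces $\chi_\pi-\chi_\eta$ by $\chi_\pi$,
and so fails at leading order in the symmetric phase.

\section{Nonperturbative Flavor and $\theta$ Dependence at Chiral Crossover}

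To estimate $E$ we take the infinite-volume limit and fix $m_s>0$ and a
range $0\le T\le T_{\rm max}$. We assume the following about the limit
$m_u=m_d=0$.
\begin{itemize}
\item[(A1)] Chiral symmetry is broken for $T<T_c$ and restored for $T>T_c$,
through a continuous transition in the three-dimensional $O(4)$ class.
\item[(A2)] The only static long-range modes are the pions below $T_c$ and
the critical quartet $(\sigma,\vec\pi)$ at $T_c$.
\item[(A3)] For $T>T_c$, $\chi(m)/m^2$ has a nonzero limit as $m\to0$.
\end{itemize}
This is the scenario in which the anomaly remains effective. It is widely
used but not settled~\cite{DingReview}. We also keep $m_\theta/\hat m$
bounded away from zero, so that $X,Y\lesssim m^2$. For a fixed ratio
$m_u/m_d\ne1$ this holds for every $\theta$. For $m_u=m_d$ it excludes a
neighborhood of $\theta=\pi$.

Under these conditions we now show that, uniformly in $T$,
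\begin{align}
\frac E\chi={\cal O}(\epsilon),\qquad
\frac{E-E^{(1)}}{\chi}={\cal O}(\epsilon^2).
\label{claim}
\end{align}
The sources of the quartets $(\sigma,\vec\pi)$ and $(\eta,\vec\delta)$ are
the $O(4)$ vectors $V=(m,0,0,0)$ and $W=(p,0,0,r)$. Their invariants are
$V^2=m^2$, $W^2=X+Y$ and $(V\cdot W)^2=m^2X$. Parity combined with
$G$ parity leaves $V$ fixed and reverses $W$. Hence $W$ cannot act as a
magnetic field on the order parameter, and it first enters the
long-distance theory at second order.\footnote{A term odd in $W$ must
contain an operator that is odd under spatial inversion. Such operators
carry at least three derivatives and are irrelevant in the regimes
considered here.}
We cover the temperature range by three regions.

(i) {\it Broken phase, away from $T_c$.}
The long-distance field is a unit four-vector $n$~\cite{GL,HL}, with
potential
\begin{align}
U=-\Sigma_0\,V\cdot n-\frac{c_1}2W^2-\frac{c_2}2(W\cdot n)^2+\cdots .
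\label{U}
\end{align}
The coefficients depend on $T$, and $\Sigma_0>0$. The omitted terms are
independent of $W$ or of higher order in the masses. The $c_1$ term is
independent of $m$ and symmetric in $X,Y$, so it does not contribute to
$\Delta$. The rest of $U$ is $\Sigma_0m$ times a potential in which $W$
appears only through the small ratios $c_2W_aW_b/(\Sigma_0m)$.

The minimum of this potential is nondegenerate. Its depth and the squared
pion masses are therefore $m$ times smooth functions of
$c_2X/(\Sigma_0m)$ and $c_2Y/(\Sigma_0m)$. Pion loops depend smoothly on
the same ratios, and their mass-dependent part is suppressed by $m\ln m$ or
$T\sqrt m$. So the first derivative of $\Phi$ in $X$ or $Y$, apart from
$c_1$, is of order $c_2$, and each further one costs $c_2/(\Sigma_0m)$.
Thus $\Delta\lesssim|c_2|$, while $\chi\simeq\Sigma_0m/4$, which gives
\begin{align}
\frac{|E|}\chi\lesssim\frac{|c_2|m}{\Sigma_0},\qquad
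\frac{|E-E^{(1)}|}\chi\lesssim\left(\frac{c_2m}{\Sigma_0}\right)^2 .
\label{low}
\end{align}

(ii) {\it Symmetric phase, away from $T_c$.}
The correlation length is finite, so $\Phi$ is a smooth function of the
invariants $m^2$, $X+Y$ and $m^2X$ at the origin~\cite{KY,Giordano}. Then
$\Phi_X-\Phi_Y$ carries an explicit factor $m^2$. So do $m\Phi_m$ and
$m^2\Phi_X$, and hence $K$, $K_X$ and $K_Y$. It follows that
$\Delta={\cal O}(m^2)$, and that $E$ and $E^{(1)}$ are ${\cal O}(m^4)$.
By (A3) both are of relative order $m^2$.

(iii) {\it Critical region.}
The estimates above cannot simply be continued to $T_c$, where $\Sigma_0$
vanishes and the mass expansion breaks down. With $\tau=T/T_c-1$, the
scaling fields are analytic and $O(4)$ covariant in the
sources~\cite{Wegner}. In hadronic units,
\begin{align}
u&=\tau+a_1W^2+\cdots,\notag\\
h_a&=V_a+a_2(V\cdot W)W_a+\cdots,\notag\\
g_{ab}&=a_3\left(W_aW_b-\tfrac14\delta_{ab}W^2\right)+\cdots .
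\end{align}
These couple to the energy, the order parameter and the quadratic
anisotropy. Their renormalization group dimensions are~\cite{HV}
\begin{align}
y_t\simeq1.33,\qquad y_h\simeq2.48,\qquad y_2\simeq1.81 .
\end{align}
Higher anisotropies have smaller dimensions and require more powers of the
masses. Define
\begin{align}
\kappa=\max\left(|\tau|^{1/y_t},m^{1/y_h}\right),\qquad
\rho=\frac m{\kappa^{y_h}}\le1 .
\end{align}
The regular part of $\Phi$ contributes ${\cal O}(m^4)$ to $E$, as in (ii).
The singular part is
\begin{align}
\Phi_{\rm sing}=\kappa^3
f\!\left(\frac u{\kappa^{y_t}},\frac h{\kappa^{y_h}},
\frac g{\kappa^{y_2}}\right).
\end{align}
A derivative in $X$ or $Y$ brings down $\kappa^{-y_t}$, $\rho$ or
$\kappa^{-y_2}$, and the last of these is the largest. For $\rho$ of order
one, $f$ is smooth and of order one. It remains to control $\rho\to0$ on
the two sides of $T_c$.

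For $\tau\le0$ this limit is described by Eq.~(\ref{U}), with
$\Sigma_0\sim\kappa^{3-y_h}$ and $c_2\sim\kappa^{3-y_2}$. Let $\Phi''$
stand for any second derivative in $X,Y$. Then
\begin{align}
\chi\sim\kappa^3\rho,\quad
\Delta\lesssim\kappa^{3-y_2},\quad
|\Phi''|\lesssim\kappa^{3-2y_2}/\rho .
\end{align}
For $\tau\ge0$, $f$ is analytic at $h=0$. The argument of (ii) supplies a
factor $\rho^2$ in $\Delta$, so that
\begin{align}
\chi\sim\kappa^3\rho^2,\quad
\Delta\lesssim\kappa^{3-y_2}\rho^2,\quad
|\Phi''|\lesssim\kappa^{3-2y_2}.
\end{align}
In both cases the size of $\chi$ follows from Eq.~(\ref{WI}), because
$\chi_\pi$ diverges at the critical point while $\chi_\eta$ stays bounded.
We now use $|E|\lesssim m^2\Delta$ and
$|E-E^{(1)}|\lesssim m^4|\Phi''|$. On either side of $T_c$,
\begin{align}
\frac{|E|}\chi\lesssim m\,\kappa^{y_h-y_2},\qquad
\frac{|E-E^{(1)}|}\chi\lesssim\left(m\,\kappa^{y_h-y_2}\right)^2 .
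\label{crit}
\end{align}
Since $y_h>y_2$, the factor $\kappa^{y_h-y_2}$ is bounded. This establishes
Eq.~(\ref{claim}), and with it Eq.~(\ref{main}).

Critical fluctuations thus improve the power of the error, which is
$m^{2-y_2/y_h}\simeq m^{1.27}$ at $T_c$. Scaling was needed only to bound
the remainder. Corrections to scaling that do not involve $W$, including
the slowly decaying ones, are all contained in the input $\chi(m)$.

The known limits provide checks. For $\chi\propto m$, Eq.~(\ref{main})
returns the leading ChPT potential, and for $\chi\propto m^2$ it returns
the cosine. At next-to-leading order of two-flavor ChPT, $\Phi$ is linear
in $X$ and $Y$ with mass-independent coefficients, and
$\chi_\eta-\chi_\delta=8B^2l_7$, where $m_\pi^2\simeq2B\hat m$~\cite{GL,GdC}.
Hence $E=E^{(1)}=2B^2l_7Y$. For $m_u=m_d$ this vanishes, so
Eq.~(\ref{main}) reproduces the chiral logarithms and the one-loop thermal
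correction exactly. For $m_u\neq m_d$ and $\theta=0$ it gives
$E/\chi=2(1-\xi)l_7m_\pi^2/f_\pi^2$. With $m_u/m_d=0.48$ and
$l_7=7\times10^{-3}$~\cite{GdC}, this is $0.4\%$.

We turn to the flavor breaking. Expanding Eq.~(\ref{main}) to order
$\theta^2$ gives
\begin{align}
\chi_{\rm top}(m_u,m_d)=\xi\,\chi(\hat m)\,[1+{\cal O}(\epsilon)].
\label{iso}
\end{align}
The factor $\xi$ is known at low and at high $T$, and it has been used to
correct isospin-symmetric lattice data~\cite{Borsanyi}. Equation
(\ref{iso}) justifies it through the crossover. Logarithmic derivatives in
the light masses do not change the power counting above. The responses
$C_f=\partial\ln\chi_{\rm top}/\partial\ln m_f$ therefore obey
\begin{align}
C_{u,d}=1-(2-C)\,\frac{m_{u,d}}{m_u+m_d}+{\cal O}(\epsilon),
\label{Cud}
\end{align}
with $C$ evaluated at $\hat m$. The up-down asymmetry is
$C_u-C_d\simeq0.35\,(2-C)$ for $m_u/m_d=0.48$. It disappears as $C$ rises
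to $2$.

For the strange quark we first examine Eq.~(\ref{KMTformula}). Put $\theta$
into the masses as $m_fe^{i\alpha_f\theta}$, with $\sum_f\alpha_f=1$. By
chiral symmetry $F$ does not depend on how the $\alpha_f$ are chosen. Two
derivatives in $\theta$ give the Ward identity (cf.\ Ref.~\cite{Cui})
\begin{align}
\chi_{\rm top}=\sum_f\alpha_f^2m_f\Sigma_f
-\frac1{V_4}\Bigl\langle\Bigl(\sum_f\alpha_fm_fP_f\Bigr)^2\Bigr\rangle,
\label{alpha}
\end{align}
where $P_f$ is the integrated pseudoscalar density.
Equation (\ref{KMTformula}) is the first term for $\alpha_f=\bar m/m_f$.

In the model of Ref.~\cite{KMT}, regularized by a cutoff, the Euclidean
action is real and linear in the mass matrix. The $P_f$ are then real
random variables, and the expectation value in Eq.~(\ref{alpha}) is
nonnegative. Choosing $\alpha=(\frac12,\frac12,0)$ gives
$\chi_{\rm top}\le m_l\Sigma_l/2$, that is,
\begin{align}
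\frac{\chi_{\rm top}}{\bar m\Sigma_l}\le1+\frac{m_l}{2m_s}\simeq1.02
\label{nogo}
\end{align}
at every temperature.\footnote{This bound does not use (A1)--(A3). It
applies to QCD itself, with unsubtracted condensates, whenever
$\chi_\eta\ge0$.}
The rise toward $3/2$ therefore cannot occur. Whatever the strange
condensate adds beyond Eq.~(\ref{nogo}) is removed by the second term of
Eq.~(\ref{alpha}).

The response $C_s$ measures the strange quark effect without reference to
the $\alpha_f$. Since $m_s$ preserves $O(4)$, it enters the leading
singular behavior only through $T_c$ and two amplitudes, all smooth in
$m_s$. By Eq.~(\ref{WI}), in the scaling limit
\begin{align}
\chi(m)\simeq A\,m^{3/y_h}f_G(z),\qquad z=z_0\,\tau\,m^{-y_t/y_h},
\end{align}
where $f_G$ is the universal scaling function of the order
parameter~\cite{EK}. Let $k_s=d\ln T_c/d\ln m_s$. As $m\to0$ at fixed $z$,
the derivative of $T_c$ dominates those of $A$ and $z_0$, and
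\begin{align}
C&\simeq\frac3{y_h}-\frac{y_t}{y_h}\,\frac{zf_G'(z)}{f_G(z)},\notag\\
C_s&\simeq-k_sz_0\,m^{-y_t/y_h}\,\frac{f_G'(z)}{f_G(z)} .
\label{Cs}
\end{align}
Eliminating the scaling function relates the two responses:
\begin{align}
C_s\simeq k_s\,\frac{y_hC-3}{y_t\,\tau}.
\label{sumrule}
\end{align}

The function $-f_G'/f_G$ is positive. It decays as $1/|z|$ for
$z\to\pm\infty$, because $f_G$ follows a power law at both ends. It thus
has a maximum at finite $z$. Lattice calculations at temporal extent
$N_\tau=8$ find that $T_c$ increases with $m_s$, with a slope of magnitude
$k_s=0.097(2)$~\cite{Ding24}. For small enough $m$, $C_s$ therefore has a
peak inside the crossover, whose height grows as
$m^{-y_t/y_h}\simeq m^{-0.54}$. It eventually exceeds even the instanton
gas value $C_s=1$. By contrast, Eq.~(\ref{Cud}) keeps $C_u$ and $C_d$
bounded. This is a flavor breaking specific to the crossover, which neither
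ChPT nor the instanton gas contains.

Finally we extract the shape of the potential. Set
$x=\xi\sin^2(\theta/2)$ and $L=\ln(\hat m/m_\theta)=-\frac12\ln(1-x)$, and
let $\dot C=\partial C/\partial\ln m$. The integral in Eq.~(\ref{main}) is
\begin{align}
&4\chi(\hat m)\left[L-\frac C2L^2+\frac{C^2+\dot C}6L^3+\cdots\right]
\notag\\
&=2\chi(\hat m)\,x\biggl[1+\frac{2-C}4x\notag\\
&\qquad\qquad\qquad+\frac{(2-C)(4-C)+\dot C}{24}x^2+\cdots\biggr].
\end{align}
Comparison with Eq.~(\ref{def}) gives, up to ${\cal O}(\epsilon)$,
\begin{align}
b_2&=-\frac1{12}+\frac\xi{16}(2-C),
\label{b2}\\
b_4&=\frac1{360}-\frac{\xi(2-C)}{96}
+\frac{\xi^2[(2-C)(4-C)+\dot C]}{384}.
\label{b4}
\end{align}
At $T_c$ we have $\chi\propto m^{3/y_h}$ as $m\to0$, and the potential
takes the universal form
\begin{align}
F(\theta)-F(0)=\frac{4y_h\chi_{\rm top}}{3\xi}
\left[1-(1-x)^{3/(2y_h)}\right].
\end{align}
Its exponent $3/(2y_h)\simeq0.60$ lies between the ChPT value $1/2$ and the
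cosine value $1$. Table~\ref{tab} collects the three regimes.

\begin{table}[t]
\caption{Behavior for $m\to0$ at fixed $T$, under (A1)--(A3). The values of
$b_2$ are for $m_u=m_d$. The last column gives the order of the bound on
the relative error of Eq.~(\ref{main}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & $C$ & $b_2$ & $C_s$ & $E/\chi$\\
\hline
$T<T_c$ & $1$ & $-1/48$ & finite & $m$\\
$T=T_c$ & $1.21$ & $-0.034$ & $\propto m^{-0.54}$ & $m^{1.27}$\\
$T>T_c$ & $2$ & $-1/12$ & finite & $m^2$
\end{tabular}
\end{ruledtabular}
\end{table}

For $m_u=m_d=m$, the case usually simulated, the next order is simple. Here
$Y=0$ and $X=m^2\sin^2(\theta/2)$, and Eq.~(\ref{flow}) reads
$\partial F/\partial\theta=2K\tan(\theta/2)$. Its $\theta^3$ term gives
exactly
\begin{align}
b_2=\frac{2-3C}{48}+\frac{m^3}{64\chi}\frac{\partial\chi_\eta}{\partial m}
+\frac{m^4\,\Phi_{XX}}{16\chi}.
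\label{b2exact}
\end{align}
The last term is ${\cal O}(\epsilon^2)$. We eliminate $\chi_\eta$ by
Eq.~(\ref{WI}) and introduce the chiral susceptibility
$\chi_\sigma=\partial(m\chi_\pi)/\partial m$, to get
\begin{align}
b_2=\frac{4-3C}{24}-\frac{m^2(\chi_\pi-\chi_\sigma)}{64\chi}
+{\cal O}(\epsilon^2).
\label{b2NLO}
\end{align}
No fourth moment of $Q$ appears on the right-hand side.

Existing lattice data already give leading-order predictions. For
degenerate light quarks with $m_\pi\simeq220$~MeV, Ref.~\cite{Ding26} finds
$C\simeq1.5$ at $T=168.5$~MeV, close to the crossover, at one lattice
spacing. At $T\simeq211$~MeV it finds $C=1.81(10)$ in the continuum limit.
Equation (\ref{b2}) with $\xi=1$ then yields
\begin{align}
b_2(168.5~{\rm MeV})&\simeq-0.052,\notag\\
b_2(211~{\rm MeV})&\simeq-0.071(6).
\end{align}
The quoted error is only that of $C$. We have not determined the
coefficient of the ${\cal O}(\epsilon)$ term near the crossover, so these
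numbers carry a further uncertainty, which Eq.~(\ref{b2NLO}) allows one to
measure. With $T_c\simeq132$~MeV~\cite{HotQCD}, Eq.~(\ref{sumrule}) gives
roughly $0.2$ for the singular part of $C_s$ at the first point. At such
masses it need not dominate the regular part, and lighter quarks will
probably be required to resolve the peak.

\section{Conclusion}

We have expressed the $\theta$ dependence of hot QCD with unequal light
quark masses through the single function $\chi(m)$. Equations
(\ref{exact})--(\ref{bound}) and (\ref{b2exact}) are exact. Under
(A1)--(A3), the remainder is small uniformly in temperature, so that one
formula joins the ChPT potential to the cosine and also covers the critical
region between them. It fixes the up-down flavor breaking and the
cumulants $b_2$ and $b_4$. The strange condensate does not enhance
$\chi_{\rm top}$ in the way suggested by Eq.~(\ref{KMTformula}). The
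strange quark acts by shifting $T_c$, which makes its response singular at
the transition.

These relations can be tested without a sign problem. The responses $C$ and
$C_s$ are covariances of $Q^2$ with scalar densities~\cite{Ding26}, so
Eqs.~(\ref{sumrule}) and (\ref{b2NLO}) require only simulations at
$\theta=0$. For degenerate quarks and a weight $e^{\theta_IQ}$, the
continuation of Eq.~(\ref{main}) to imaginary angle predicts
\begin{align}
\frac{\langle Q\rangle_{\theta_I}}{V_4}\simeq
2\tanh\frac{\theta_I}2\;\chi\!\left(m\cosh\frac{\theta_I}2\right).
\end{align}

The results also bear on the effective restoration of $U(1)_A$. For
$m_u=m_d$, the combination $48b_2+3C-2$ must vanish in the chiral limit at
every temperature if (A1)--(A3) hold. A purely cosine potential, as
produced by a very weak anomaly, would give $3(C-2)$ instead. A nonzero
chiral limit of this combination would therefore rule out the scenario,
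without any fit of critical exponents.

For axion cosmology, Eq.~(\ref{main}) replaces an assumed interpolation
between the low- and high-temperature potentials. For $m_u/m_d=0.48$, the
potential up to the top of the barrier requires $\chi(m)$ only for
$0.35\,\hat m\le m\le\hat m$. This corresponds to pion masses between about
$80$ and $135$~MeV, a range in which thermal gauge ensembles already
exist~\cite{Ding24,HotQCD}.

\end{document}
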